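\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[textwidth=16cm,hcentering]{geometry}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\kr}{\underline{kr}}
\newcommand{\QZ}{\Q^{\ell}_{Z}}
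\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Push}{Push}

\begin{document}

\title{On Oda's problem for the special loci of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collas and Philip proved that every $\Z/\ell\Z$-special locus in a moduli stack of curves has the same $\ell$-monodromy fixed field as $\PP^1\setminus\{0,1,\infty\}$, and asked whether this persists for $\Z/\ell^n\Z$. We show that it holds for a finite group $G$ if and only if $G$ is an $\ell$-group. For an arbitrary finite group we then determine the fixed field when the ramification points are marked and the quotient has large genus. It is generated by a number field of level $\ell$ and by the fields of the curves $\PP^1\setminus\{0,\mu_n,\infty\}$, where $n$ runs over the ramification indices.
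\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $\ell$ and integers $g,m$ with $2g-2+m>0$. The universal curve over the moduli stack $\mM_{g,m}$ over $\Q$, with geometric fiber the punctured curve $X$, and the structure morphism of this stack give two homomorphisms
\[
\Phi^\ell_{g,m}\colon \pi_1(\mM_{g,m})\to \Out\pi_1^\ell(X)\qquad\text{and}\qquad p\colon\pi_1(\mM_{g,m})\to G_\Q .
\]
The \emph{$\ell$-monodromy fixed field} $\Q^\ell_{g,m}$ is the fixed field of $p(\Ker\Phi^\ell_{g,m})$. We write $\Omega=\Q^\ell_{0,3}$. This is Ihara's field, cut out by the outer Galois action on $\pi_1^\ell(\PP^1_{\overline\Q}\setminus\{0,1,\infty\})$. It contains $\mu_{\ell^\infty}$ and is unramified at the primes other than $\ell$ \cite{Iha86}.

\begin{quote}
\textbf{Oda's prediction.} \emph{One has $\Q^\ell_{g,m}=\Omega$ for every $(g,m)$.}
\end{quote}

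This is a theorem. The inclusion $\Q^\ell_{g,m}\subset\Omega$ is due to Ihara and Nakamura \cite{IN97}. The other one results from work of Nakamura, Takao, Ueno and Matsumoto \cite{NTU95,Nak96,Mat96}, completed for $m=0$ by Takao \cite{Tak12}. Hoshi and Mochizuki \cite{HM11} gave an approach by combinatorial anabelian geometry.

\subsection*{Oda's problem for a finite group $G$}
Let $\mM_{g,[m]}[G]$ be the stack of triples $(C,D,\iota)$, where $C$ is a smooth proper curve of genus $g$, $\iota$ is a faithful action of $G$ on $C$, and $D$ is a $G$-stable \'etale divisor of degree $m$. A \emph{$G$-component} is a geometric connected component $Z$ of the smooth stack $\mM_{g,[m]}(G)^\nu=\mM_{g,[m]}[G]/\Aut G$. The family of curves $C\setminus D$ defines as above a field $\QZ$, and the image of $Z$ in $\mM_{g,[m]}$ defines a subfield $\Q^{\ell}_{Z,\mathrm{im}}$. For cyclic $G$ the components are indexed by Hurwitz data $\kr$ \cite{CM15}, and these two fields are the fields $\Q^\ell_{g,[m]}(G)^\nu_{\kr}$ and $\Q^\ell_{g,[m]}(G)_{\kr}$ of Collas and Philip \cite{CP24}.

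Their main theorem is that both fields equal $\Omega$ when $G=\Z/\ell\Z$. They pose the same problem for $\Z/\ell^n\Z$. Our first result answers it and gives the exact range of groups, see Theorem~\ref{theo:A}.

\begin{thA}
If $G$ is an $\ell$-group, then $\Q^\ell_{Z,\mathrm{im}}=\QZ=\Omega$ for every $(g,m)$ and every $G$-component $Z$. Every other finite group has a component for which $\QZ$ is an infinite extension of $\Omega$.
\end{thA}

The first assertion follows quickly from Oda's prediction once $\QZ$ has been described on the quotient curve. Most of this paper is devoted to the question raised by the second.

\begin{quote}
\textbf{Oda's problem for finite groups.} \emph{What is the field $\QZ$ for an arbitrary finite group $G$, and on which topological data does it depend?}
\end{quote}

Denote by $g'$ the genus of $C/G$. As in \cite{CP24}, we say that $Z$ is of \emph{\'etale type} if $D$ contains all the ramification points of $C\to C/G$. Two fields enter the answer.
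\begin{itemize}
\item Let $\Omega_n$ be the field cut out by the outer action of $G_\Q$ on $\pi_1^\ell(\PP^1_{\overline\Q}\setminus\{0,\mu_n,\infty\})$, one of the fields studied by Anderson and Ihara \cite{AI88}. We write $\Omega_Z$ for the compositum of the $\Omega_n$, where $n$ runs over the orders of the stabilizers of the points of $C$.
\item Let $k_Z$ be the field of definition of a geometric component, above $Z$, of the stack of triples $(C,D,\iota)$ equipped with a numbering of $D$ and a basis of $H_1(C,\F_\ell)$. It is a number field.
\end{itemize}
Our main result is the following, see Theorem~\ref{theo:B}.

\begin{thB}
Let $G$ be any finite group. Every $G$-component $Z$ of \'etale type satisfies $k_Z\Omega_Z\subset\QZ$. There is an integer $g_0$, depending only on $G$ and $\ell$, such that
\[
\QZ=k_Z\,\Omega_Z
\]
for all such $Z$ with $g'\geq g_0$. In this range $\QZ$ is a bordism invariant of the cover $C\setminus D\to (C\setminus D)/G$, so it does not change when a handle with trivial monodromy is added to $C/G$, and only finitely many fields occur.
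\end{thB}

The bound $g_0$ does not depend on the number of branch points. Neither the condition on $g'$ nor the \'etale type condition can be omitted, see Remark~\ref{rem:sharp}.

We also obtain criteria for the equality $\QZ=\Omega$ on a given component of \'etale type. For cyclic groups of any order, and in every genus, it holds exactly when all stabilizers are $\ell$-groups (Theorem~\ref{theo:cyclic}). For other groups there is a second obstruction, in $H_2(G,\Z[1/\ell])$ (Corollary~\ref{cor:criterion}).

\medskip
\emph{Plan of the paper.} Section~\ref{sec:fields} expresses $\QZ$ as an invariant $L(x)$ of a topological surface $x$ with a $G$-bundle. By the theorem of Ihara and Nakamura, this field can only decrease under gluing. Section~\ref{sec:cusps} proves the lower bound by adapting Matsumoto's braid argument \cite{Mat96}.

The upper bound is the subject of Section~\ref{sec:stable}. A maximal degeneration, as used in \cite{IN97,CP24}, only bounds $L(x)$ by the fields of the three-point covers that appear, and these are not under control for general $G$. We show instead that a multiple $Nx$, with $N$ prime to $\ell$, is bordant to a surface whose field lies in $\Omega_Z$. An argument in the style of Whitehead's lemma then shows that $N$-th powers in the Galois group act trivially once handles are added to $x$. Section~\ref{sec:conclusion} draws the conclusions.

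\medskip
\emph{Notations and conventions.} We fix $\overline\Q\subset\C$ and write $\chi$ for the cyclotomic character. Surfaces are compact and oriented, and paths are composed from left to right. An \emph{$\ell$-element} of $G$ is an element of $\ell$-power order, and $G_\ell$ is a Sylow $\ell$-subgroup of $G$.

\section{Monodromy fields of $G$-surfaces}\label{sec:fields}

We define the fields attached to a $G$-component and recall how Galois actions on fundamental groupoids are glued. We then introduce the field $L(x)$ and compare it with $\QZ$.

\subsection{The fields of a $G$-component}
Let $Z$ be a $G$-component and let $\mZ$ be the connected component of the $\Q$-stack $\mM_{g,[m]}(G)^\nu$ below it. Take a base point $(C,D,\iota)$ in $Z$. We have homomorphisms
\[
\Phi_Z\colon\pi_1(\mZ)\to\Out\pi_1^\ell(C\setminus D),\qquad p\colon \pi_1(\mZ)\to G_\Q,
\]
and $\QZ$ is the fixed field of $p(\Ker\Phi_Z)$. The field $\Q^\ell_{Z,\mathrm{im}}$ is defined in the same way from the image of $\mZ$ in $\mM_{g,[m]}$. Both representations factor through $\pi_1(\mM_{g,[m]})$. An element of this group with trivial monodromy does not permute the cusps, so it lies in $\pi_1(\mM_{g,m})$. As in \cite[\S2.2]{CP24}, Oda's prediction therefore gives
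\begin{equation}\label{eq:chain}
\Omega=\Q^\ell_{g,m}\subset\Q^\ell_{Z,\mathrm{im}}\subset\QZ .
\end{equation}

Let $W_Z\subset\pi_1(\mZ)$ be the open subgroup that acts trivially on $G$, on $D$ and on $H_1(C,\F_\ell)$. The field $k_Z$ is the fixed field of $p(W_Z)$.

\begin{lem}\label{lem:level}
The field $\QZ$ contains $k_Z(\mu_\ell)$ and is a Galois pro-$\ell$ extension of it.
\end{lem}

\begin{proof}
A non-trivial element of $G$ has non-negative Lefschetz number on $C\setminus D$, whose Euler characteristic is negative. Hence $G$ acts faithfully on $H_1(C\setminus D,\Z_\ell)$. It follows that $\Ker\Phi_Z$ acts trivially on $G$, and so $\Ker\Phi_Z\subset W_Z$. By \eqref{eq:chain} it lies in the subgroup $W'\subset W_Z$ that fixes $\mu_\ell$. This subgroup acts unipotently on $H_1(C\setminus D,\F_\ell)$, so $\Phi_Z(W')$ is pro-$\ell$. The same then holds for its quotient $p(W')/p(\Ker\Phi_Z)$.
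\end{proof}

\subsection{Galois actions on groupoids and their gluing}

\subsubsection{}
A surface $S$ is \emph{bordered} if it is connected, with non-empty boundary and negative Euler characteristic. Let $g'$ be its genus and $\partial_1,\dots,\partial_d$ its boundary circles. Each $\partial_i$ carries a base point $b_i$ and defines a loop $c_i$ at $b_i$. We write $\Pi(S)$ for the profinite completion of the fundamental groupoid of $S$ on the $b_i$.

Let $\vec\mM_S$ be the moduli stack over $\Q$ of curves of genus $g'$ with $d$ ordered points and a non-zero tangent vector at each of them. Its geometric fundamental group is the profinite completion of the mapping class group of $S$ relative to the boundary. Through tangential base points \cite[\S15]{Del89}, the group $\pi_1(\vec\mM_S)$ acts on $\Pi(S)$ and fixes the objects. The resulting outer action on $\widehat\pi_1(S)$ is the profinite universal monodromy of its quotient $\pi_1(\mM_{g',d})$.

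For $\sigma\in G_\Q$, let $A_\sigma(S)$ be the set of automorphisms of $\Pi(S)$ given by the elements above $\sigma$. They send $c_i$ to $c_i^{\chi(\sigma)}$, and they form a coset of $A_1(S)$, which is the closure of the image of the mapping class group. In particular $A_1(S)$ contains the \emph{boundary twists}. These are given, for $(e_i)\in\widehat\Z^d$, by $\gamma\mapsto c_i^{e_i}\gamma c_j^{-e_j}$ on the paths from $b_i$ to $b_j$.

\subsubsection{}
A \emph{$G$-surface} $x$ is a surface $S$, possibly closed or disconnected, with a principal $G$-bundle and a \emph{framing}, that is, a trivialization of the bundle over each $b_i$. The \emph{boundary monodromies} are the elements of $G$ given by the $c_i$. Two boundary circles with inverse monodromies can be glued. We say that $x$ is \emph{full} if the total space of the bundle is connected.

When $S$ is bordered, $x$ amounts to a functor $\rho\colon\Pi(S)\to G$. In each vertex group, let $R_x$ be the kernel of the map from $\Ker\rho$ to its maximal pro-$\ell$ quotient. We set
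\[
\Pi_x=\Pi(S)/R_x,\qquad \pi_x=\widehat\pi_1(S)/R_x,\qquad \Delta_x=\Ker\rho/R_x .
\]
Thus $\Delta_x$ is the pro-$\ell$ fundamental group of a component of the total space, and $\pi_x$ is a relative pro-$\ell$ completion in the sense of \cite{HM09}.

\begin{lem}\label{lem:group}
Let $x$ be bordered. Let $\Pi$ be $\Pi(S)$ or $\Pi_x$, and let $J_i$ be the closed subgroup generated by $c_i$.
\begin{enumerate}
\item If a path $\gamma$ of $\Pi$ conjugates $J_j$ onto $J_i$, then $i=j$ and $\gamma\in J_i$.
\item An automorphism of $\Pi$ that fixes the objects, preserves each $J_i$ and is inner on one vertex group is a boundary twist.
\item An automorphism of $\pi_x$ that is trivial on $\Delta_x$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $U$ be a small open normal subgroup of a vertex group and $S_U\to S$ the corresponding cover. The maximal abelian pro-$\ell$ quotient of $U$ is $H_1(S_U,\Z_\ell)$. Since $J_i$ has infinite index, $S_U$ has at least three boundary circles, and so any two of them have independent homology classes. A lift of $\gamma$ joins two circles whose classes span the same line. These circles coincide, which means that $i=j$ and $\gamma\in UJ_i$. Now let $U$ shrink.

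(ii) Such an automorphism has the form $\gamma\mapsto u_i\gamma u_j^{-1}$, and $u_i\in J_i$ by (i).

(iii) An element centralizing $\Delta_x$ lies in $\Delta_x$, by the Lefschetz argument of Lemma~\ref{lem:level}. It is then trivial, as $\Delta_x$ is a non-abelian free pro-$\ell$ group. If $a$ is trivial on $\Delta_x$, apply this to $u^{-1}a(u)$ for $u\in\pi_x$.
\end{proof}

\subsubsection{}
Suppose that a bordered surface $S$ is cut along disjoint simple closed curves, each with a base point, into bordered surfaces $S_v$. Every path of $S$ between base points is a product $\gamma_1\cdots\gamma_t$ of paths between base points in pieces $S_{v_1},\dots,S_{v_t}$. Given $\alpha_v\in A_\sigma(S_v)$, van Kampen's theorem provides a unique automorphism of $\Pi(S)$ such that
\begin{equation}\label{eq:glue}
\gamma_1\cdots\gamma_t\longmapsto\alpha_{v_1}(\gamma_1)\cdots\alpha_{v_t}(\gamma_t).
\end{equation}
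We say that it is \emph{glued from} the $\alpha_v$. Gluing is compatible with composition.

We use the following description of the Galois action along a maximal degeneration, see \cite[\S\S2--3]{IN97} and \cite[\S3]{Nak99}.

\begin{theo}[Ihara--Nakamura]\label{theo:IN}
For every pants decomposition of $S$ and every $\sigma\in G_\Q$, there is an element of $\pi_1(\mM_{g',d})$ above $\sigma$ whose outer action on $\widehat\pi_1(S)$ is glued from the actions of $\sigma$ on the fundamental groupoids of copies of $\PP^1\setminus\{0,1,\infty\}$, based at standard tangential base points.
\end{theo}

\begin{cor}\label{cor:IN}
An automorphism glued from elements $\alpha_v\in A_\sigma(S_v)$ belongs to $A_\sigma(S)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:group}~(ii), the glued automorphism of Theorem~\ref{theo:IN} lies in $A_\sigma(S)$. Apply this to $S$ and to each $S_v$, for a pants decomposition that contains the cutting curves. This proves the claim for one family $(\alpha_v)$. Any other family differs from it by limits of mapping classes of the $S_v$, and these mapping classes extend by the identity to $S$.
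\end{proof}

\subsection{From $G$-surfaces to special loci}

\subsubsection{}
Let $x=(S,\rho)$ be a bordered $G$-surface. Denote by $\mA_\sigma(x)$ the set of automorphisms of $\Pi_x$ induced by those $\alpha\in A_\sigma(S)$ for which $\rho\circ\alpha=\rho$. We have $\mA_\sigma(x)\mA_{\sigma'}(x)\subset\mA_{\sigma\sigma'}(x)$ and $\mA_\sigma(x)^{-1}=\mA_{\sigma^{-1}}(x)$.

\begin{defin}
The number field $k(x)$ is the fixed field of the open subgroup $\{\sigma\mid\mA_\sigma(x)\neq\varnothing\}$. The field $L(x)$ is the fixed field of the closed subgroup $\{\sigma\mid \mathrm{id}\in\mA_\sigma(x)\}$.
\end{defin}

Neither field depends on the framing. Since $\rho$ factors through $\Pi_x$, the field $L(x)$ depends only on $R_x$. In particular,
\begin{equation}\label{eq:lkernel}
\text{$L(x)$ is unchanged if $\rho$ is composed with a homomorphism whose kernel is an $\ell$-group.}
\end{equation}

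\begin{prop}\label{prop:glue}
Let a bordered $G$-surface $x$ be glued from bordered $G$-surfaces $x_v$, and let $a_v\in\mA_\sigma(x_v)$. Then \eqref{eq:glue} defines an element of $\mA_\sigma(x)$. In particular $L(x)$ is contained in the compositum of the $L(x_v)$.
\end{prop}

\begin{proof}
Apply Corollary~\ref{cor:IN} to lifts of the $a_v$. The glued automorphism preserves $\rho$. Its effect on $\Pi_x$ depends only on the $a_v$, because $R_{x_v}$ maps into $R_x$.
\end{proof}

\begin{lem}\label{lem:criteria}
For $x$ bordered and $\sigma\in G_\Q$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The element $\sigma$ fixes $L(x)$.
\item Some $\tau\in\pi_1(\mM_{g',[d]})$ above $\sigma$ preserves $R_x$ and has trivial outer action on $\pi_x$.
\item There are a field $F\subset\C$ such that $\sigma$ is in the image of $G_F$, a curve $Y/F$ with a rational point $y$, and an oriented identification of $Y(\C)$ with the interior of $S$, such that the action of $G_F$ on $\pi_1(Y_{\overline F},y)$ preserves $R_x$ and is trivial on $\pi_x$.
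\end{enumerate}
\end{lem}

\begin{proof}
Each of (a) and (c) clearly implies (b). Assume (b). By Lemma~\ref{lem:group}~(i), $\tau$ fixes every cusp, so it lies in $\pi_1(\mM_{g',d})$. A lift to $\pi_1(\vec\mM_S)$ acts on $\Pi_x$ as a boundary twist by Lemma~\ref{lem:group}~(ii). This gives (a).

By the homotopy sequence of the universal curve, $\tau$ also has a lift to $\pi_1(\mM_{g',d+1})$ that acts trivially on $\pi_x$, the last marked point being the base point. For $e$ large, $\mM_{g',d+e}$ is a smooth variety, and the absolute Galois group of its function field surjects onto $\pi_1(\mM_{g',d+1})$. Embed an algebraic closure of this function field in $\C$ over $\overline\Q$, and use it as base point. The fixed field $F$ of a preimage of our lift, with the universal curve, satisfies (c).
\end{proof}

\begin{cor}\label{cor:cover}
Let $x'$ be the pullback of $x$ to a connected Galois cover of $S$ of $\ell$-power degree. Then $L(x')\subset L(x)$.
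\end{cor}

\begin{proof}
The cover corresponds to an open subgroup of $\pi_x$, which is $\pi_{x'}$. In the situation of (c), the cover descends to $F$ together with a point above $y$, and (c) holds for $x'$.
\end{proof}

\subsubsection{}
Let $(C,D,\iota)$ be a point of a $G$-component $Z$. Let $D^+\supset D$ be a non-empty finite $G$-stable set that contains the ramification points. Removing small discs around $D^+/G$ from $C/G$ gives a full bordered $G$-surface $x$. Conversely, every full bordered $G$-surface arises in this way with $D^+=D$. The next statement extends the comparison with the quotient curve made for $\Z/\ell^n\Z$ in \cite[\S2.2]{CP24}.

\begin{prop}\label{prop:compare}
We have $\QZ\subset L(x)$. If $D^+=D$, then $\QZ=L(x)$ and $k(x)\subset k_Z$.
\end{prop}

\begin{proof}
Let $\sigma$ fix $L(x)$ and take $F$, $Y$, $y$ as in Lemma~\ref{lem:criteria}~(c). Extend $\rho$ to $\pi_1(Y_{\overline F},y)\rtimes G_F$ by sending $G_F$ to $1$. This gives a $G$-cover $X\to Y$ over $F$ such that $G_F$ acts trivially on $\pi_1^\ell(X_{\overline F})=\Delta_x$. All the cusps of $X$ are therefore rational. Filling in those of $D^+\setminus D$ gives an $F$-point of $\mZ$, lying geometrically in $Z$, with trivial $\ell$-monodromy. Hence $\sigma\in p(\Ker\Phi_Z)$.

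Assume now that $D^+=D$. The universal punctured curve $\mX\to\mZ$ is finite \'etale over the family $\mY\to\mZ$ of quotient curves. An element of $\Ker\Phi_Z$ has a lift to $\pi_1(\mX)\subset\pi_1(\mY)$ that acts trivially on $\Delta_x$. By Lemma~\ref{lem:group}~(iii) this lift acts trivially on $\pi_x$. The classifying map of $\mY$ then gives condition (b), so $L(x)\subset\QZ$.

Finally, the set of functors $\Pi(S)\to G$ defines a finite \'etale cover of $\vec\mM_S$, and $k(x)$ is the field of definition of the geometric component containing $\rho$. This cover classifies $G$-covers with, above each marked point, a chosen point and a non-zero tangent vector at it. Forgetting the tangent vectors is a map with geometrically connected fibers. So $k(x)$ is the field of definition of a component above $Z$ of the stack of triples $(C,D,\iota)$ with a point chosen in each orbit of $D$. The group $p(W_Z)$ fixes every such component.
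\end{proof}

\section{Galois actions at the cusps}\label{sec:cusps}

We identify $\Omega_n$ with the field of a pair of pants, and show that $L(x)$ contains it as soon as $x$ has a boundary monodromy of order $n$. This allows us to define $L(x)$ for all $G$-surfaces.

\subsection{The cyclotomic fields $\Omega_n$}
For $u\in G$, let $T_u$ be the pair of pants with the $\langle u\rangle$-bundle whose boundary monodromies are $u$, $u^{-1}$ and $1$.

\begin{lem}\label{lem:omega}
If $u$ has order $n$, then $L(T_u)=\Omega_n$. We have $\Omega_{n\ell}=\Omega_n\supset\Omega(\mu_n)$. If $n$ is not a power of $\ell$, the extension $\Omega_n/\Omega$ is infinite.
\end{lem}

\begin{proof}
Put $x=T_u$. The associated cover is $X=\PP^1\setminus\{0,\mu_n,\infty\}\to\PP^1\setminus\{0,1,\infty\}$, $t\mapsto t^n$, which is defined over $\Q$. If $\sigma$ has trivial outer action on $\Delta_x$, the same holds on $\pi_x$ by Lemma~\ref{lem:group}~(iii). Conversely, if its outer action on $\pi_x$ is trivial, its outer action on $\Delta_x$ is that of a deck transformation. This transformation fixes the rational cusp $1$, so it is trivial. Hence $L(T_u)=\Omega_n$ by Lemma~\ref{lem:criteria}.

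The equality $\Omega_{n\ell}=\Omega_n$ follows from \eqref{eq:lkernel}. The field $\Omega_n$ contains the coordinates of the cusps of $X$. It contains $\Omega$ because $\pi_x$ surjects onto the pro-$\ell$ fundamental group of the pair of pants.

Let $\sigma$ fix $\Omega_n$. It permutes the cusps of the cover $s^{\ell^e}=1-t$ of $X$ as a deck transformation does. Since it fixes the cusp $(t,s)=(0,1)$, it fixes all of them. Thus, for a prime $p'\neq\ell$ dividing $n$, the field $\Omega_n$ contains all $\ell$-power roots of $1-\zeta_{p'}$. It is infinitely ramified at $p'$, where $\Omega$ is unramified.
\end{proof}

\subsection{Moving an unramified point}
The idea of the next proof, that an automorphism which commutes with the braiding of a new point is trivial, goes back to Matsumoto \cite{Mat96}; see also \cite{Moc10}.

\begin{theo}\label{theo:lower}
If a bordered $G$-surface $x$ has a boundary monodromy of order $n$, then $\Omega_n\subset L(x)$.
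\end{theo}

\begin{proof}
Let $u=\rho(c_1)$ have order $n$. If $S$ has at most two boundary circles, its genus is positive, and it has a connected $\Z/\ell^2\Z$-cover that is trivial over the boundary. By Corollary~\ref{cor:cover} we may therefore assume that $d\geq3$. Let $\sigma$ fix $L(x)$, and let $\alpha\in A_\sigma(S)$ induce the identity on $\Pi_x$. Then $\chi(\sigma)\equiv1\bmod n$.

\emph{Step 1: adding a point.} Glue $T_u$ to $\partial_1$, and call the result $x^+=(S^+,\rho^+)$. Let $\partial_0$ be the new circle with trivial monodromy, with base point $b_0$. Let $\overline S\simeq S$ be obtained by filling in $\partial_0$. The bundle extends to $\overline S$, and $T_u$ becomes an annulus.

Choose $\beta\in A_\sigma(T_u)$, and paths in $T_u$ from $b_0$ to the two other base points. After composing $\beta$ with a boundary twist, we may assume that it fixes these paths in the groupoid of the annulus. Then $\beta$ preserves the monodromy functor of $T_u$. Let $\alpha^+\in A_\sigma(S^+)$ be glued from $\alpha$ and $\beta$. It preserves $\rho^+$, and the automorphism $\overline\alpha$ that it induces on $\widehat\pi_1(\overline S,b_0)$ is trivial modulo $R_x$.

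Let $\Pi'\subset\Pi(S^+)$ be the full subgroupoid on the base points other than $b_0$. The fundamental group of the universal punctured curve over $\vec\mM_{\overline S}$ acts on $\Pi'$. Its normal subgroup $\widehat\pi_1(\overline S,b_0)$ acts by the point-pushing maps $\Push(\gamma)$. Conjugation on this subgroup is the monodromy action on the fundamental group of the curve based at the new point. Hence, on $\Pi'$,
\begin{equation}\label{eq:push}
\alpha^+\circ\Push(\gamma)\circ(\alpha^+)^{-1}=\Push(\overline\alpha(\gamma)).
\end{equation}

\emph{Step 2: the pushing maps modulo $R_{x^+}$.} The maps $\Push(\gamma)$ become trivial on $\overline S$. So they preserve $\rho^+$ and act on the image $\Pi'_{x^+}$ of $\Pi'$ in $\Pi_{x^+}$. We claim that $R_x$ acts trivially there.

If a loop $\gamma$ lies in $\Ker\rho$, then $\Push(\gamma)$ lifts to the total space as the simultaneous push of the points above $b_0$ along closed loops. This lift fixes the homology classes of the new punctures, and acts trivially on the quotient of $H_1$ by these classes. So $\Ker\rho$ acts unipotently on $H_1(\Delta_{x^+},\F_\ell)$, and its image in $\Aut\Delta_{x^+}$ is pro-$\ell$.

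Consider next the automorphisms of $\Pi'_{x^+}$ that fix the objects, preserve $\rho^+$ and are trivial on $\Delta_{x^+}$ at $b_2$. They are trivial on the vertex group at $b_2$ by Lemma~\ref{lem:group}~(iii), and they multiply chosen paths from $b_2$ to the other objects by elements of $\Delta_{x^+}$. They thus form a pro-$\ell$ group. Therefore $\Ker\rho$ acts on $\Pi'_{x^+}$ through a pro-$\ell$ group, which proves the claim. By \eqref{eq:push}, $\alpha^+$ commutes with every $\Push(\gamma)$ on $\Pi'_{x^+}$.

\emph{Step 3: $\alpha^+$ is trivial on $\pi_{x^+}$.} The paths of $\Pi'_{x^+}$ fixed by $\alpha^+$ form a closed subgroupoid. It is stable under the pushing maps, and it contains the paths of $S$ with endpoints in $\{b_2,b_3\}$.

Choose an embedded arc $\eta$ from $b_2$ to $b_0$ that crosses $\partial_1$ once, and an embedded arc $\lambda$ in $S$ from $b_2$ to $b_3$ that meets $\eta$ only at $b_2$. Put $\delta=\eta c_0\eta^{-1}$. Up to boundary twists, pushing along $\eta^{-1}c_2\eta$ is a Dehn twist about the curve that encloses $\partial_2\cup\eta\cup\partial_0$. The arc $\lambda$ crosses this curve once, so it is sent to $c_2^i\delta^{\pm1}c_2^j\lambda$ for some integers $i,j$. Hence $\alpha^+$ fixes $\delta$. Since $\delta$ and $\pi_1(S,b_2)$ generate $\pi_1(S^+,b_2)$, the automorphism $\alpha^+$ is trivial on $\pi_{x^+}$.

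\emph{Step 4: restriction to the pair of pants.} A path in $S$ from $b_2$ to $b_1$ gives a homomorphism $\pi_{T_u}\to\pi_{x^+}$, equivariant for $\beta$ and $\alpha^+$. We check that it is injective. Let $V$ be a component of the total space over $T_u$, inside a component $V^+$ of the total space over $S^+$. Every component of $V^+\setminus V$ contains a boundary circle of $V^+$ above $\partial_2$. Thus $H_2(V^+,V;\F_\ell)=0$, and $H_1(V,\F_\ell)\to H_1(V^+,\F_\ell)$ is injective. The free pro-$\ell$ group $\Delta_{T_u}$ therefore embeds in $\Delta_{x^+}$, as required.

It follows that $\beta$ is trivial on $\pi_{T_u}$. By Lemmas~\ref{lem:criteria} and~\ref{lem:omega}, $\sigma$ fixes $\Omega_n$.
\end{proof}

\subsection{Arbitrary $G$-surfaces}
Let $x^*$ denote a connected $G$-surface $x$ with an open disc removed. If $x$ is bordered, then $L(x^*)=L(x)$. Indeed, forgetting a point in Lemma~\ref{lem:criteria}~(b) gives $L(x)\subset L(x^*)$. On the other hand $x^*$ is glued from $x$ and some $T_u$, with $u$ a boundary monodromy of $x$, so Proposition~\ref{prop:glue} and Theorem~\ref{theo:lower} give the other inclusion.

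We may thus define $L(x)$ for every $G$-surface: remove enough discs to make each component bordered, and take the compositum of the resulting fields. Let $K(x)$ be the compositum of $\Omega$ and of the $\Omega_n$, for $n$ the order of a boundary monodromy of $x$. \emph{Adding a tube} to $x$ means removing two discs and gluing the two new circles, with any framings.

\begin{cor}\label{cor:rules}
For every $G$-surface $x$:
\begin{enumerate}
\item $K(x)\subset L(x)$;
\item if $x'$ is obtained from $x$ by gluing boundary circles or adding tubes, then $L(x')\subset L(x)$;
\item if the monodromy group of each component is an $\ell$-group, then $L(x)=\Omega$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) are Theorem~\ref{theo:lower} and Proposition~\ref{prop:glue}. For (iii), cut $x$ into pairs of pants after removing discs. Each of them has field $\Omega$ by \eqref{eq:lkernel}.
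\end{proof}

We use these rules without further mention.

\section{Stabilization by bordism of $G$-surfaces}\label{sec:stable}

We bound $L(x)$ after adding handles to $x$, and then show that the number of handles needed is bounded in terms of $G$ and $\ell$. Let $r=[G:G_\ell]$. Choose $f\geq2$ such that $r$ divides $q=\ell^f-1$, and put
\[
N=r^2q,\qquad M=q\,|G|.
\]
The integer $N$ is prime to $\ell$.

\subsection{Bordism and multiples}

\subsubsection{}
We write $\overline x$ for $x$ with the opposite orientation, and $ex$ for the disjoint union of $e$ copies of $x$. If the boundary circles of $x$ and $y$ are matched, with equal monodromies, the closed $G$-surface $x\cup\overline y$ has a class $[x-y]\in H_2(G,\Z)$. We say that $x$ and $y$ are \emph{bordant}, and write $x\sim y$, if this class is zero. Recall that $H_2(G,\Z)$ is the oriented bordism group of closed $G$-surfaces, and that it vanishes for cyclic $G$.

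Let $y_1,\dots,y_s$ be connected $G$-surfaces, with a framing chosen on the new circle of each $y_i^*$. Let $H$ be a surface of genus $j$ with $s+1$ boundary circles and the trivial bundle. Gluing the $y_i^*$ to the \emph{hub} $H$ gives a $G$-surface $z^*$, and we write $z=(y_1\#\cdots\#y_s)[j]$. It is bordant to the disjoint union of the $y_i$. In particular $x[j]$ is $x$ with $j$ trivial handles added, and $L(x[j])$ decreases with $j$.

The next lemma is Livingston's stabilization argument \cite{Liv85}, in the form given by Dunfield and Thurston \cite[\S6]{DT06}.

\begin{lem}\label{lem:surgery}
If $x$ is full and $y\sim x$, then $L(x[j])\subset L(y)$ for all large $j$.
\end{lem}

\begin{proof}
The closed surface $x\cup\overline y$ bounds an oriented $3$-manifold with a $G$-bundle, which we may take connected. View it as a bordism from $x$ to $y$ that is a product along the boundary. It has a handle decomposition with $1$-handles followed by $2$-handles, and no others. The middle surface is obtained by adding tubes to $y$, and also by adding tubes to $x$.

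A tube on $x$ is determined by a pair of points of the total space lying in distinct fibers. As $x$ is full, these pairs form a connected space. So every tube turns $x$ into $x[1]$, and the middle surface is some $x[j]$.
\end{proof}

\subsubsection{}
The following surfaces exchange $q$ copies of any boundary monodromy for an $\ell$-element.

\begin{lem}\label{lem:cap}
Let $u\in G$ have order $n$. There is a $\langle u\rangle$-surface $v_u$ with $L(v_u)\subset\Omega_n$ whose boundary monodromies are $u$, repeated $q$ times, and the $\ell$-element $u^{-q}$.
\end{lem}

\begin{proof}
Write $u=u'u''$ in $\langle u\rangle$, with $u'$ of order prime to $\ell$ and $u''$ an $\ell$-element. Then $u'^q=1$ and $L(T_{u'})=\Omega_n$. Pull $T_{u'}$ back to the $\Z/\ell^f\Z$-cover with local monodromies $0,1,-1$. The result has $\ell^f=q+1$ circles with monodromy $u'$, one with monodromy $u'^{-\ell^f}=u'^{-1}$, and one with trivial monodromy. Its field lies in $\Omega_n$ by Corollary~\ref{cor:cover}.

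Glue one of the first circles to the circle with monodromy $u'^{-1}$. Then multiply the monodromy functor by a $\langle u''\rangle$-valued one with boundary values $u'',\dots,u'',u''^{-q}$. By \eqref{eq:lkernel}, this last operation does not change the field.
\end{proof}

\begin{prop}\label{prop:multiple}
For every $G$-surface $x$ there is a $G$-surface $y\sim Nx$ with $L(y)\subset K(x)$.
\end{prop}

\begin{proof}
Let $u_1,\dots,u_d$ be the boundary monodromies of $x$, and put $t_i=u_i^q$. Gluing the surfaces $v_{u_i^{-1}}$ to $qx$ gives a $G$-surface $x_1$ whose boundary monodromies are the $\ell$-elements $t_i$. The quotient of its total space by $G_\ell$ is a cover of degree $r$ of the underlying surface. The pullback $x_2$ of $x_1$ to this cover reduces to a $G_\ell$-bundle, so $L(x_2)=\Omega$.

A boundary circle of $x_2$ of degree $e$ over the $i$-th circle of $x_1$ has monodromy $t_i^e$. Glue to it a planar $\langle t_i\rangle$-surface with boundary monodromies $t_i^{-e}$ and $e$ times $t_i$. This leaves $r$ circles with monodromy $t_i$ for each $i$. Glue a copy of $v_{u_i}$ to each of them. We obtain a $G$-surface $y_1$ with the same boundary as $rq\,x$, and with $L(y_1)\subset K(x)$.

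By the transfer, the class $r[rq\,x-y_1]$ comes from $H_2(G_\ell,\Z)$. Represent it by a closed $G_\ell$-surface $y_2$, and take $y=ry_1\sqcup y_2$.
\end{proof}

\subsection{The stable field}
For a field $K\subset\overline\Q$, let $K^{(N)}$ be its maximal abelian extension of exponent dividing $N$. The following is the central step of the proof.

\begin{theo}\label{theo:power}
Let $x$ be a full $G$-surface of positive genus, and let $K=K(x)k(x^*)$. Then $L(x[j])\subset K^{(N)}$ for all large $j$.
\end{theo}

\begin{proof}
The connected sum $x^{\#N}$ of $N$ copies of $x$ is full and bordant to $Nx$. By Proposition~\ref{prop:multiple} and Lemma~\ref{lem:surgery}, there is an $h\geq1$ with
\begin{equation}\label{eq:neutral}
L(x^{\#N}[h])\subset K(x).
\end{equation}
Let $z=x^{\#(N+1)}[h]$. Then $z^*$ consists of a hub $H$ and of copies $x_0^*,\dots,x_N^*$ of $x^*$.

Let $\sigma\in G_K$. As $\sigma$ fixes $k(x^*)$, we can choose $a\in\mA_\sigma(x^*)$. The complement of $x_i^*$ in $z^*$ is $x^{\#N}[h]$ with two discs removed, so by \eqref{eq:neutral} its set $\mA_\sigma$ contains the identity. Proposition~\ref{prop:glue} gives elements
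\[
a_i\in\mA_\sigma(z^*),\qquad 0\leq i\leq N,
\]
where $a_i$ is glued from $a$ on $x_i^*$ and from the identity on $H$ and on the other copies.

The product $a_0a_1\cdots a_N$ lies in $\mA_{\sigma^{N+1}}(z^*)$. It is also glued from $a$ on every copy and from the identity on $H$. The latter belongs to $\mA_\sigma(H)$, since $L(H)=\Omega$. So the product lies in $\mA_\sigma(z^*)$ as well. Therefore $\mathrm{id}\in\mA_{\sigma^N}(z^*)$, that is, $\sigma^N$ fixes $L(z)$.

Let $\sigma'\in G_K$ be a second element, with associated automorphisms $a'_i$. Then $a_0$ and $a_1'$ commute, because they are non-trivial on different pieces. So the commutator of $\sigma$ and $\sigma'$ fixes $L(z)$. We have shown that $L(z)\subset K^{(N)}$.

It remains to remove the extra copies. Proposition~\ref{prop:multiple} gives $y\sim N\overline x$ with $L(y)\subset K(x)$. Glue $y$ to $z$ along the boundary of the last $N$ copies of $x$; if $x$ is closed, take the disjoint union. The result is bordant to $x$, and its field lies in $K^{(N)}$. Lemma~\ref{lem:surgery} concludes the proof.
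\end{proof}

\begin{cor}\label{cor:stable}
For such $x$, the fields $L(x[j])$ are eventually equal to a field $L_\infty(x)\subset K^{(N)}$. Every $y\sim x$ satisfies $L_\infty(x)\subset L(y)$, and $L_\infty(x)$ depends only on the bordism class of $x$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:compare}, $L(x[j])=\Q^\ell_{Z_j}$ for the $G$-component $Z_j$ defined by $x[j]^*$. The extension $K\Q^\ell_{Z_j}/Kk_{Z_j}$ is pro-$\ell$ by Lemma~\ref{lem:level}. For large $j$ it also has exponent dividing $N$, so it is trivial. The $L(x[j])$ thus eventually form a decreasing sequence of finite extensions of $K(x)$, which stabilizes. The other assertions follow from Lemma~\ref{lem:surgery}.
\end{proof}

\subsection{A uniform stable range}

\subsubsection{}
We first observe that the same handles can serve for any number of summands.

\begin{lem}\label{lem:share}
Let $h\geq1$, and let $y_1,\dots,y_s$ be connected $G$-surfaces such that the $y_i^*$ are bordered. If a field $K$ contains all the $k(y_i^*)$ and all the $L(y_i[h])$, then it contains $L(z)$ for $z=(y_1\#\cdots\#y_s)[h]$.
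\end{lem}

\begin{proof}
Let $H$ be the hub of $z^*$, let $\sigma\in G_K$, and choose $a^{(i)}\in\mA_\sigma(y_i^*)$. Gluing $a^{(i)}$ with the identity of $H$ gives an element of $\mA_\sigma(H\cup y_i^*)$. This set equals $\mA_1(H\cup y_i^*)$, because $\sigma$ fixes $L(y_i[h])$. We may therefore glue further with the identities of the other summands, and obtain $a_i\in\mA_1(z^*)$.

The product $a_1\cdots a_s\in\mA_1(z^*)$ is glued from all the $a^{(i)}$ and the identity of $H$, so it also lies in $\mA_\sigma(z^*)$. Hence $\mathrm{id}\in\mA_\sigma(z^*)$.
\end{proof}

For $u\in G$, let $w_u$ be the sphere with $M$ holes, with the $\langle u\rangle$-bundle whose boundary monodromies are all equal to $u$.

\begin{lem}\label{lem:pack}
If $u$ has order $n$, then $k(w_u^*)\subset\Omega_n$, and $L(w_u[h])\subset\Omega_n$ for all large $h$.
\end{lem}

\begin{proof}
Write $w_u^*=(S,\rho)$, with $\rho$ valued in $\langle u\rangle$. If $\sigma$ fixes $\mu_n$ and $\alpha\in A_\sigma(S)$, then $\rho\circ\alpha$ and $\rho$ agree on the boundary loops, hence on all loops. On paths from the new base point to the $M$ others they differ by powers of $u$, and a boundary twist removes the difference. So $k(w_u^*)\subset\Q(\mu_n)$.

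Next, take $|G|$ copies of $v_u$ and glue their last circles to a planar $\langle u^q\rangle$-surface with $|G|$ boundary monodromies $u^q$. The result has the same boundary as $w_u$, and its field lies in $\Omega_n$. The two are bordant since $\langle u\rangle$ is cyclic. Apply Lemma~\ref{lem:surgery} to the group $\langle u\rangle$.
\end{proof}

\subsubsection{}
We also need the fact that a full $G$-surface of genus greater than $|G|$ is of the form $x[1]$. This is \cite[Proposition~6.16]{DT06}; see \cite[\S3]{CLP16} for the case with branch points.

\begin{prop}\label{prop:uniform}
There is an integer $g_0=g_0(G,\ell)$ such that $L(x)=L_\infty(x)$ for every full $G$-surface $x$ of genus at least $g_0$. These fields are finite in number.
\end{prop}

\begin{proof}
Up to isomorphism, there are finitely many full $G$-surfaces $x_0$ of genus $|G|$ with at most $M|G|$ boundary circles. Choose $h\geq1$ such that $L(x_0[h])=L_\infty(x_0)$ for all of them, and such that Lemma~\ref{lem:pack} holds for all $u\in G$. Put $g_0=|G|+2h$.

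Let $x$ be full of genus at least $g_0$, and consider its monodromy on a standard system of generators. If $x$ has more than $M|G|$ boundary circles, then $M+1$ of the boundary generators have the same image $u$. Braid moves bring them next to each other, and only conjugate the other entries by powers of $u$. Since $u^M=1$, splitting off $M$ of them gives $x=x'\#w_u$. One entry $u$ remains, so $x'$ is full and $K(x')=K(x)$. Repeating this, and then splitting off trivial handles, we obtain up to framings
\[
x=(x_0\#w_{u_1}\#\cdots\#w_{u_s})[j],\qquad j\geq2h,\qquad K(x_0)=K(x),
\]
with $x_0$ in our finite list.

Thus $x$ is a connected sum of $x_0[j-h]$ and $(w_{u_1}\#\cdots\#w_{u_s})[h]$. By Lemmas~\ref{lem:share} and~\ref{lem:pack}, the field of the second summand lies in $K(x)$. Hence $L(x)\subset L_\infty(x_0)$.

Conversely, glue $w_{u_i^{-1}}[h]$ to the boundary of $w_{u_i}$, as $\langle u_i\rangle$-surfaces, for each $i$. Closed surfaces with cyclic monodromy have trivial class, so the result is bordant to $x_0$. Its field lies in $L(x)K(x)=L(x)$, and Corollary~\ref{cor:stable} gives $L_\infty(x_0)\subset L(x)$.

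Therefore $L(x)=L_\infty(x_0)$. Every $x[i]$ has a decomposition with the same $x_0$, so $L(x)=L_\infty(x)$.
\end{proof}

\section{Oda's problem for finite groups}\label{sec:conclusion}

We return to special loci. We begin with the results that hold in every genus, which do not use Section~\ref{sec:stable}. A component $Z$ of \'etale type has a full $G$-surface $x_Z$, obtained by removing discs around $D/G$ from $C/G$, and $K(x_Z)=\Omega_Z$. We have
\begin{equation}\label{eq:lower}
k_Z\,\Omega_Z\subset\QZ .
\end{equation}
Indeed $k_Z\subset\QZ$ by Lemma~\ref{lem:level}. If $m\geq1$, then $\Omega_Z\subset\QZ$ by Proposition~\ref{prop:compare} and Corollary~\ref{cor:rules}. If $m=0$, the action is free, $\Omega_Z=\Omega$, and \eqref{eq:chain} applies.

\subsection{The case of $\ell$-groups and of cyclic groups}

\begin{theo}\label{theo:A}
If $G$ is an $\ell$-group, then $\Q^\ell_{Z,\mathrm{im}}=\QZ=\Omega$ for every $G$-component $Z$. Otherwise there is a $G$-component $Z$ such that $\QZ/\Omega$ is infinite.
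\end{theo}

\begin{proof}
For an $\ell$-group, \eqref{eq:chain}, Proposition~\ref{prop:compare} and Corollary~\ref{cor:rules}~(iii) give
\[
\Omega\subset\Q^\ell_{Z,\mathrm{im}}\subset\QZ\subset L(x)=\Omega .
\]
For any other $G$, take a $G$-cover of $\PP^1$ whose local monodromies are the pairs $(u,u^{-1})$ for $u\in G\setminus\{1\}$. Mark its ramification points and one free orbit. Then apply \eqref{eq:lower} and Lemma~\ref{lem:omega}.
\end{proof}

\begin{theo}\label{theo:cyclic}
Let $G$ be cyclic of any order and let $Z$ be a $G$-component. If all stabilizers are $\ell$-groups, then $\Q^\ell_{Z,\mathrm{im}}=\QZ=\Omega$. If $Z$ is of \'etale type and some stabilizer is not an $\ell$-group, then $\QZ/\Omega$ is infinite.
\end{theo}

\begin{proof}
The second assertion follows from \eqref{eq:lower} and Lemma~\ref{lem:omega}. For the first, let $x$ be as in Proposition~\ref{prop:compare}; it is enough to show that $L(x)\subset\Omega$. By \eqref{eq:lkernel} we may replace $G$ by $G/G_\ell$. The boundary monodromies are then trivial, and we may fill in the boundary. On a closed surface, a non-trivial homomorphism to a cyclic group factors through the intersection number with a non-separating simple closed curve. So $x$ is obtained by gluing from a surface with trivial monodromy.
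\end{proof}

\subsection{The general case}

\begin{theo}\label{theo:B}
Let $G$ be a finite group and let $Z$ be a $G$-component of \'etale type with $g'\geq g_0(G,\ell)$. Then
\[
\QZ=k_Z\,\Omega_Z=L_\infty(x_Z).
\]
This field depends only on the bordism class of $x_Z$, and it takes finitely many values as $Z$ varies.
\end{theo}

\begin{proof}
Put $x=x_Z$. Let $Z^*$ be the component obtained by marking one more free orbit, so that $x_{Z^*}=x^*$. Marking the orbit of a point defines a morphism from the universal punctured curve $\mX$ over $\mZ$ to $\mZ^*$. An element of $W_Z$ lifts to $\pi_1(\mX)$. The lift acts trivially on $G$ and fixes a point of the new orbit, so its image lies in $W_{Z^*}$. With Proposition~\ref{prop:compare}, this gives
\[
k(x^*)\subset k_{Z^*}\subset k_Z .
\]
By \eqref{eq:lower}, Propositions~\ref{prop:compare} and~\ref{prop:uniform}, and Corollary~\ref{cor:stable}, we have
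\[
k_Z\,\Omega_Z\subset\QZ\subset L(x^*)=L_\infty(x)\subset\big(k(x^*)\,\Omega_Z\big)^{(N)} .
\]
The extension $L(x^*)/k_Z\Omega_Z$ is therefore abelian of exponent dividing $N$. Since $L(x^*)=\Q^\ell_{Z^*}$ and $k_{Z^*}(\mu_\ell)\subset k_Z\Omega_Z$, it is also pro-$\ell$ by Lemma~\ref{lem:level}. As $N$ is prime to $\ell$, it is trivial. The last assertions are contained in Corollary~\ref{cor:stable} and Proposition~\ref{prop:uniform}.
\end{proof}

We finally ask when this field is $\Omega$. Let $x$ be a $G$-surface whose boundary monodromies $t_i$ are $\ell$-elements. The spaces $B\langle t_i\rangle$ are $\Z[1/\ell]$-acyclic, so the relative fundamental class of $x$ defines a class
\[
c(x)\in H_2(G,\Z[1/\ell]).
\]
This class is additive under gluing, and it vanishes for $G_\ell$-surfaces. If all the stabilizers of $Z$ are $\ell$-groups, we put $c(Z)=c(x_Z)$. It is the image of the fundamental class of the orbifold $[C/G]$, and it is well defined up to $\Aut G$.

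\begin{cor}\label{cor:criterion}
Let $Z$ be a $G$-component of \'etale type.
\begin{enumerate}
\item If $\QZ=\Omega$, then all stabilizers are $\ell$-groups and $2c(Z)=0$.
\item If all stabilizers are $\ell$-groups, $c(Z)=0$ and $g'\geq g_0$, then $\QZ=\Omega$.
\end{enumerate}
In particular, suppose that $g'\geq g_0$, and that $\ell=2$ or $H_2(G,\Z)$ has odd order. Then $\QZ=\Omega$ if and only if all stabilizers are $\ell$-groups and $c(Z)=0$.
\end{cor}

\begin{proof}
(i) The condition on the stabilizers follows from \eqref{eq:lower} and Lemma~\ref{lem:omega}. Let $e$ be the order of $c(Z)$, which divides $r$. The pullback
\[
H^2(G,\Z/r\Z)\to H^2([C/G],\Z/r\Z)=(\Z/r\Z)(-1)
\]
is evaluation on $c(Z)$, so its image has order $e$ by universal coefficients. It is a morphism of local systems on $\mM_{g,[m]}[G]$ with constant source. Hence $\mu_e\subset k_Z\subset\Omega$. As $\Omega$ is unramified at the primes dividing $e$, we get $e\leq2$.

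(ii) Choose the framing of $x_Z$ so that all $t_i$ lie in $G_\ell$. Their product lies in $G_\ell\cap[G,G]$. By the focal subgroup theorem, this group is generated by the elements $s^{-1}s'$ with $s,s'\in G_\ell$ conjugate in $G$. So there is a planar $G_\ell$-surface whose boundary monodromies are the $t_i$ and some such pairs $(s^{-1},s')$. Glue the two circles of each pair as $G$-bundles.

We obtain a $G$-surface $y_1$ with the boundary of $x_Z$, with $L(y_1)=\Omega$ and $c(y_1)=0$. The class $[x_Z-y_1]$ then has $\ell$-power order, so it is represented by a closed $G_\ell$-surface $y_2$. Thus $x_Z\sim y_1\sqcup y_2$, and $\QZ=L_\infty(x_Z)=\Omega$.
\end{proof}

\begin{rem}\label{rem:sharp}\mbox{}
\begin{enumerate}
\item \emph{The factor $k_Z$ is needed.} Let $p'\neq\ell$ be an odd prime and $G=(\Z/p'\Z)^2$. Adding trivial handles to the $G$-cover of a torus gives free actions, for every $g'\geq2$, with $c(Z)$ of order $p'$. Then $\Omega_Z=\Omega$, while $\mu_{p'}\subset k_Z$ by the proof above.

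\item \emph{The formula fails in small genus, even for free actions.} Let $\ell$ be odd. Consider the stack of curves $C$ of genus one with an orbit $D$ of the group of $2$-torsion translations. It is a $(\Z/2\Z)^2$-component $Z$ of \'etale type, with $g'=1$ and $\Omega_Z=\Omega$. The same stack is a $\Z/2\Z$-component of \'etale type, for the unique involution with fixed locus $D$. By \eqref{eq:lower}, $\QZ$ contains $\Omega_2$, so it is infinite over $k_Z\Omega$.

\item \emph{The lower bound fails for unmarked ramification points.} The stack $\mM_{2,0}$ is a $\Z/2\Z$-component with stabilizers of order $2$. Its field is $\Omega$, which does not contain $\Omega_2$ for odd $\ell$.

\item \emph{What remains open.} For a component $Z$ that is not of \'etale type, let $Z^{et}$ be obtained by marking the ramification points. For $g'\geq g_0$, Proposition~\ref{prop:compare} and Theorem~\ref{theo:B} give $\Omega\subset\QZ\subset k_{Z^{et}}\Omega_Z$, but we do not determine $\QZ$ in general. Our proof also gives no explicit value of $g_0$.
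\end{enumerate}
\end{rem}

\begin{thebibliography}{NTU95}

\bibitem[AI88]{AI88} G.~Anderson and Y.~Ihara, \emph{Pro-$\ell$ branched coverings of $\mathbf{P}^1$ and higher circular $\ell$-units}, Ann. of Math. \textbf{128} (1988), 271--293.

\bibitem[CLP16]{CLP16} F.~Catanese, M.~L\"onne and F.~Perroni, \emph{Genus stabilization for the components of moduli spaces of curves with symmetries}, Algebr. Geom. \textbf{3} (2016), 23--49; arXiv:1301.4409.

\bibitem[CM15]{CM15} B.~Collas and S.~Maugeais, \emph{Composantes irr\'eductibles de lieux sp\'eciaux d'espaces de modules de courbes, action galoisienne en genre quelconque}, Ann. Inst. Fourier \textbf{65} (2015), 245--276.

\bibitem[CP24]{CP24} B.~Collas and S.~Philip, \emph{On Oda's problem and special loci}, Nagoya Math. J., published online 2024; arXiv:2311.15515.

\bibitem[Del89]{Del89} P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in Galois groups over $\Q$, MSRI Publ. \textbf{16}, Springer, 1989, 79--297.

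\bibitem[DT06]{DT06} N.~Dunfield and W.~Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. \textbf{166} (2006), 457--521.

\bibitem[HM09]{HM09} R.~Hain and M.~Matsumoto, \emph{Relative pro-$\ell$ completions of mapping class groups}, J. Algebra \textbf{321} (2009), 3335--3374.

\bibitem[HM11]{HM11} Y.~Hoshi and S.~Mochizuki, \emph{On the combinatorial anabelian geometry of nodally nondegenerate outer representations}, Hiroshima Math. J. \textbf{41} (2011), 275--342.

\bibitem[Iha86]{Iha86} Y.~Ihara, \emph{Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. \textbf{123} (1986), 43--106.

\bibitem[IN97]{IN97} Y.~Ihara and H.~Nakamura, \emph{On deformation of maximally degenerate stable marked curves and Oda's problem}, J. Reine Angew. Math. \textbf{487} (1997), 125--151.

\bibitem[Liv85]{Liv85} C.~Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. \textbf{32} (1985), 249--255.

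\bibitem[Mat96]{Mat96} M.~Matsumoto, \emph{Galois representations on profinite braid groups on curves}, J. Reine Angew. Math. \textbf{474} (1996), 169--219.

\bibitem[Moc10]{Moc10} S.~Mochizuki, \emph{On the combinatorial cuspidalization of hyperbolic curves}, Osaka J. Math. \textbf{47} (2010), 651--715.

\bibitem[Nak96]{Nak96} H.~Nakamura, \emph{Coupling of universal monodromy representations of Galois--Teichm\"uller modular groups}, Math. Ann. \textbf{304} (1996), 99--119.

\bibitem[Nak99]{Nak99} H.~Nakamura, \emph{Limits of Galois representations in fundamental groups along maximal degeneration of marked curves, I}, Amer. J. Math. \textbf{121} (1999), 315--358.

\bibitem[NTU95]{NTU95} H.~Nakamura, N.~Takao and R.~Ueno, \emph{Some stability properties of Teichm\"uller modular function fields with pro-$\ell$ weight structures}, Math. Ann. \textbf{302} (1995), 197--213.

\bibitem[Tak12]{Tak12} N.~Takao, \emph{Braid monodromies on proper curves and pro-$\ell$ Galois representations}, J. Inst. Math. Jussieu \textbf{11} (2012), 161--188.

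\end{thebibliography}

\end{document}
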